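\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Magnetic susceptibility of the QCD vacuum at finite density:\\
an exact plateau and a low-density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the magnetic susceptibility ($\chi$) of the QCD vacuum first responds to baryon density. In the nonlocal chiral quark model with the dipole form factor, we prove that $\chi$ is exactly independent of the quark chemical potential up to $379$ MeV, for every current-quark mass. For QCD itself we derive a low-density theorem: the leading change of $\chi$ is fixed by the nucleon tensor charges, the nucleon magnetic moments and the spin susceptibility of the medium. In a dilute gas at density $n$ and temperature $T$, $\chi$ decreases in proportion to $n/T$, at different rates for $u$ and $d$ quarks. In neutron matter at $T=4$ MeV, $\chi_d$ falls by about $9\%$ at less than $1\%$ of nuclear density.
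\end{abstract}
\maketitle

\section{Introduction}

The condensates of quantum chromodynamics (QCD) are modified by matter. For the chiral condensate, the first modification is given without any model by the nucleon sigma term~\cite{LDT}. Here we obtain the corresponding result for the condensate induced by a weak magnetic field $B$ along the third axis~\cite{IS},
\begin{equation}
\label{eq:def}
\langle\bar q_f\sigma_{12}q_f\rangle=e_f\,eB\,\tau_f,\qquad
\tau_f=\chi_f\langle\bar q_fq_f\rangle .
\end{equation}
The quark of flavor $f$ has charge $e_fe$. We take $\sigma_{12}$ to be the spin matrix $\Sigma_3$, so that a positive $\tau_f$ is paramagnetic. In the vacuum, lattice QCD gives $\tau_{u,d}\approx-44$ MeV~\cite{BEP,BBGS}. The quantity $\chi\langle iq^\dagger q\rangle$ of Refs.~\cite{NK,NRMK,KMS} is $-\tau$.

At finite density, the results known to us come from quark models. Nam and Kim~\cite{NK} found numerically in the nonlocal chiral quark model that $\chi$ varies little up to a quark chemical potential $\mu\approx300$ MeV, and that a current-quark mass $m$ reduces it. Nam, Ryu, Musakhanov and Kim~\cite{NRMK} revised this for $m=0$. They reported a decrease by a factor of two between $200$ and $320$ MeV, and a splitting between the magnetic and electric responses. Tensor condensates in strong fields have since been studied in the Nambu--Jona-Lasinio model~\cite{NJL}.

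We first settle the question within the model. On the chirally broken branch there is neither a $\mu$ dependence nor a splitting up to $379$ MeV, for any $m$. We also prove the decrease with $m$. The absence of $\mu$ dependence below a threshold is the Silver Blaze property~\cite{Cohen}, and its relation to the propagator poles in nonlocal models is due to General, G\'omez Dumm and Scoccola~\cite{GGS}. What we add is a bound on those poles that is uniform in $m$.

On this branch the model therefore misses the leading density effect, which comes from nucleons. Our main result, Eq.~(\ref{eq:main}), gives this effect in QCD. It uses pionless effective field theory~\cite{EFT}, whose tensor currents were written down by Detmold and Shanahan~\cite{DS}. The interpretation of $\tau_f$ as a spin response is discussed in Ref.~\cite{BEP}, and the spin response of dilute neutron matter was calculated by Horowitz and Schwenk~\cite{HS}. To our knowledge, Eq.~(\ref{eq:main}) and its consequences for $\chi_f$ are new.

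\section{Nonlocal chiral quark model at finite density}

We take the model of Ref.~\cite{NK} at $T=0$. Its Euclidean quark operator is
\begin{equation}
K=i\gamma\cdot P+{\cal M}(P^2),\qquad
P_\alpha=-i\partial_\alpha+i\mu\delta_{\alpha4}-e_feA_\alpha ,
\end{equation}
with
\begin{equation}
\label{eq:mass}
{\cal M}(s)=m+M_m\phi(s),\quad
\phi(s)=\frac{1}{(1+s/L^2)^2},\quad
M_m=M_0\left[\sqrt{1+\frac{m^2}{d^2}}-\frac md\right].
\end{equation}
Here $L=\sqrt2\Lambda$, $\Lambda=600$ MeV, $M_0=350$ MeV and $d=198$ MeV. (The ratio $m^2/d$ printed in Ref.~\cite{NK} must read $m^2/d^2$ on dimensional grounds.) We write $\bar p=({\bf p},p_4+i\mu)$, $s=\bar p^2$, $D=s+{\cal M}^2$, ${\cal M}'=d{\cal M}/ds$ and $\gamma_\alpha\gamma_\beta=\delta_{\alpha\beta}+i\sigma_{\alpha\beta}$.

In a constant field, $[P_\alpha,P_\beta]=i{\cal F}_{\alpha\beta}$ with ${\cal F}=e_feF$. To first order in ${\cal F}$, symmetrically ordered functions of $P$ multiply as $ab+\frac i2{\cal F}_{\alpha\beta}\partial_\alpha a\,\partial_\beta b$. With $\bar K=-i\gamma\cdot P+{\cal M}$, this gives
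\begin{equation}
K\bar K=D+X,\qquad
X=-\tfrac12\sigma_{\alpha\beta}{\cal F}_{\alpha\beta}
-2{\cal M}'{\cal F}_{\alpha\beta}\gamma_\alpha\bar p_\beta .
\end{equation}
Hence $K^{-1}=\bar K/D-\bar KX/D^2$, up to a term with a single $\gamma$ matrix. We take the trace with $-\sigma_{\alpha\beta}$ and subtract the free quark at $\mu=0$, as in Ref.~\cite{NK}. For a field in the $\alpha\beta$ plane,
\begin{equation}
\label{eq:tau}
\tau^{(\alpha\beta)}=-4N_c\int\frac{d^4p}{(2\pi)^4}
\left[\frac{{\cal M}-2(\bar p_\alpha^2+\bar p_\beta^2){\cal M}'}{D^2}
-\frac{m}{(p^2+m^2)^2}\right],
\end{equation}
with no sum over $\alpha,\beta$. The magnetic response is $\tau^{(12)}$ and the electric one is $\tau^{(34)}$. The $p_4$ integral is always done first.

We now locate the zeros of $D$. Put $s=-w^2$. For real $p$, the triangle inequality gives
\begin{equation}
\label{eq:strip}
2({\rm Re}\,w)^2=|s|-{\rm Re}\,s\le(p^2+\mu^2)-(p^2-\mu^2)=2\mu^2 .
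\end{equation}
We claim that $D$ has no zero in the strip $|{\rm Re}\,w|\le\mu_*\equiv L/\sqrt5$. Since $D=({\cal M}-w)({\cal M}+w)$ and ${\cal M}$ is even in $w$, it suffices to exclude $w={\cal M}$. With $u=w/L=x+iy$ and $\nu=m/L$, this equation reads
\begin{equation}
G(u)\equiv(u-\nu)(1-u^2)^2=M_m/L>0 .
\end{equation}
By complex conjugation we may take $y\ge0$. There are three cases for $5x^2\le1$.

(i) If $y>0$ and $x\ge0$, then
\begin{equation}
\label{eq:Im}
{\rm Im}\,G=y\left[(1-5x^2)(1-x^2+2y^2)+y^4+4\nu x(1-x^2+y^2)\right]>0 .
\end{equation}

(ii) If $y>0$ and $x<0$, then $\arg(u-\nu)\in(\pi/2,\pi)$ and $\arg(1-u^2)\in(0,\pi/2)$. Thus $\arg G\in(\pi/2,2\pi)$, and $G$ is not positive.

(iii) If $y=0$, then $G\le0$ for $x\le\nu$. For $x>\nu$ we have $G'=(1-x^2)(1-5x^2+4\nu x)\ge0$, so $G\le\frac{16}{25}(1/\sqrt5-\nu)$.

The claim therefore holds whenever
\begin{equation}
\label{eq:cond}
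M_m+\tfrac{16}{25}m>\tfrac{16}{25}\mu_*=242.9\ {\rm MeV}.
\end{equation}
For $0\le b\le a$ one has $a\sqrt{1+r^2}-br\ge\sqrt{a^2-b^2}$. Choosing $r=m/d$, $a=M_0$ and $b=M_0-\frac{16}{25}d$ bounds the left-hand side below by $269$ MeV. Thus Eq.~(\ref{eq:cond}) holds for all $m\ge0$.

Consider any rational function of $\bar p$ that falls at least as $p_4^{-2}$ and is singular only at $D=0$ or $s=-L^2$. By Eq.~(\ref{eq:strip}), for $|\mu|\le\mu_*$ its $\bar p_4$ contour can be moved to the real axis without crossing a pole. This applies to the first term of Eq.~(\ref{eq:tau}) and to the condensate integrand ${\cal M}/D$. It also applies to the integrand $({\cal M}-m){\cal M}/D$ of the saddle-point equation~\cite{KMS}, so the vacuum value of $M_m$ remains a solution. After the shift, the angular average replaces $2(p_\alpha^2+p_\beta^2)$ by $s$ in every plane. We obtain
\begin{equation}
\label{eq:plateau}
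\boxed{\ \chi^{(12)}(\mu,m)=\chi^{(34)}(\mu,m)=\chi(0,m),\qquad
m\ge0,\quad|\mu|\le\sqrt{2/5}\,\Lambda\simeq379\ {\rm MeV}.\ }
\end{equation}

The strip cannot be widened appreciably. For $m=0$, Eq.~(\ref{eq:Im}) shows that $G$ is real on the curve $(5x^2-1)(1-x^2+2y^2)=y^4$ starting at $u=1/\sqrt5$. There it equals $x(1-x^2)^2+(6x-10x^3)y^2+5xy^4$. As $y$ goes from $0$ to $0.27$, $x$ stays below $0.449$ and $G$ goes from $0.286$ to more than $0.42$. It passes $M_0/L=0.412$, so there is a pole with ${\rm Re}\,w<381$ MeV.

Equation~(\ref{eq:plateau}) covers the whole broken phase of Ref.~\cite{NRMK}, which ends at $320$ MeV. The contour argument applies to Eq.~(16) of that paper as well. The decrease reported there thus cannot follow from the dipole model with a self-consistent mass. The splitting found there arose from dropping terms linear in $p_4$. These do not vanish, because their weight depends on $(p_4+i\mu)^2$.

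It remains to treat the mass dependence, which is now that of the vacuum expression of Ref.~\cite{KMS}. Let $M={\cal M}-m$ and $\xi=s/{\cal M}^2$, which increases with $s$ from $0$ to $\infty$. Then
\begin{equation}
\frac{{\cal M}-s{\cal M}'}{D^2}\,s\,ds
=\frac{{\cal M}\,\xi\,d\xi+\xi^2dM}{(1+\xi)^2}.
\end{equation}
The subtraction is $m\,\xi\,d\xi/(1+\xi)^2$ with $\xi=s/m^2$. At a common cutoff in $s$, the ratio of the two upper limits tends to one. An integration by parts therefore gives
\begin{equation}
\label{eq:J}
-\tau=\frac{N_c}{4\pi^2}\int_0^\infty d\xi\,M(\xi)\,\omega(\xi),\qquad
\omega(\xi)=\frac{\xi(\xi-1)}{(1+\xi)^3},
\end{equation}
where $M(\xi)$ solves $M=M_m\phi(\xi(m+M)^2)$. Define $c=M_m/\sqrt{d^2+m^2}$ and $\eta=-s\phi'/\phi\ge0$. Differentiating at fixed $\xi$,
\begin{equation}
v\equiv-\frac{\partial M}{\partial m}
=\frac{c\phi\,{\cal M}+2\eta M}{{\cal M}+2\eta M}.
\end{equation}
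This is a weighted mean of $c\phi$ and $1$, so $0<v\le\max(c,1)$.

For $0<m\le250$ MeV, Eq.~(\ref{eq:mass}) gives $0.38<c<1.77$ and $m+M_m/4<L/3$. The second inequality means that $\xi>9$ where $\phi=1/4$. Hence $v\ge c/4$ for $\xi\le9$. Also, $\int_0^1\omega=\ln2-\frac34>-0.057$ and $\int_1^9\omega=\ln5-\frac{24}{25}>0.649$. It follows that
\begin{equation}
\label{eq:mono}
\frac{4\pi^2}{N_c}\frac{\partial(-\tau)}{\partial m}
<0.057\max(c,1)-0.162\,c<0 .
\end{equation}
So $-\tau$ decreases strictly for $m\le250$ MeV, at every $|\mu|\le\mu_*$. The same holds for $\chi$ normalized to the chiral-limit condensate. This sign refers to the subtraction in Eq.~(\ref{eq:tau}), since $\tau$ has an additive renormalization proportional to $m$~\cite{BEP}.

\section{QCD at finite nucleon density}

We turn to QCD with physical quark masses. We neglect isospin breaking and treat electromagnetism only as an external field. At $T=0$, the vacuum remains the ground state up to the onset of nuclear matter at $3\mu\approx923$ MeV, so $\chi_f$ is constant there~\cite{Cohen}.

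Consider instead a gas of nucleons $N=p,n$ with mass $M_N$, densities $n_N$ and total density $n$. Let $Q$ be their typical momentum, set by the Fermi momentum $k_F$, by $\sqrt{M_NT}$, or by the binding of any clusters present. We assume $Q\ll m_\pi$, where QCD is described by pionless effective field theory with its standard power counting~\cite{EFT}. The scattering lengths $a$ may be large, and we do not expand in $Qa$.

We add a source $-t\int d^3x\,\bar q_f\sigma_{12}q_f$ to the Hamiltonian. The change of $\tau_f$ due to the nucleons is
\begin{equation}
\label{eq:deriv}
\Delta\tau_f=\frac1{e_f}\frac{\partial^2P}{\partial t\,\partial(eB)}\bigg|_{t=B=0},
\end{equation}
where $P$ now denotes their pressure. The additive divergence of $\tau_f$ is independent of the state and is absent from $\Delta\tau_f$.

The source is the third component of a uniform axial vector ${\bf t}$, which transforms like ${\bf B}$ under the discrete symmetries. We list the operators linear in it.

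(a) The only one-body operator without derivatives or ${\bf B}$ is $N^\dagger\boldsymbol\sigma\cdot{\bf t}N$. Its coefficient is the tensor charge $\delta_{fN}$, defined by $\langle N|\bar q_f\sigma_{\mu\nu}q_f|N\rangle=\delta_{fN}\,\bar u\sigma_{\mu\nu}u$.

(b) Parity forbids one-body operators with one derivative. Those with two derivatives and a spin matrix are fixed by the same matrix element for a moving nucleon. They are of relative order $Q^2/M_N^2$.

(c) The spin-independent one-body operators begin with $N^\dagger{\bf t}\cdot{\bf B}N$. The operator $N^\dagger{\bf t}\cdot({\bf D}\times{\bf D})N$, with ${\bf D}$ the covariant derivative, reduces to this form. Thus ${\bf t}$, unlike ${\bf B}$, has no coupling to the orbital angular momentum. We write the energy shift from this operator as $-\alpha_{fN}\,t\,e_feB$. The mixed polarizability $\alpha_{fN}$ is a property of a single nucleon.

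(d) Two-body $S$-wave currents connect ${}^3S_1$ to ${}^3S_1$ or to ${}^1S_0$. They enter at relative order $Q/m_\pi$, for ${\bf t}$ as for ${\bf B}$~\cite{EFT,DS}. They are absent for two neutrons, whose only $S$ wave is ${}^1S_0$. For neutrons the first two-body term is a shift of $1/a$ proportional to ${\bf t}\cdot{\bf B}$, which is smaller than (c) by a power of $Q/m_\pi$.

The leading Hamiltonian is consequently
\begin{equation}
H=H_0[{\bf A}]-\sum_Nh_N\int d^3x\,N^\dagger\sigma_3N,\qquad
h_N=\delta_{fN}\,t+\frac{g_N\,eB}{2M_N},
\end{equation}
where $g_p=2.793$ and $g_n=-1.913$ are the magnetic moments. The part $H_0[{\bf A}]$ contains the gauged kinetic energy and the two- and three-body contact forces. It is invariant under rotations of the spins alone. A spin rotation by $\pi$ about the first axis reverses both $h_N$ and leaves ${\bf A}$ unchanged. The pressure is therefore even in $h$, and the orbital motion gives no term proportional to $tB$:
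\begin{equation}
P=P_0[{\bf A}]+\frac12\sum_{N,N'}\Pi_{NN'}h_Nh_{N'}+\cdots,\qquad
\Pi_{NN'}=\frac{\partial\langle N^\dagger\sigma_3N\rangle}{\partial h_{N'}}\bigg|_{h={\bf A}=0}.
\end{equation}
Here $\Pi$ is the static spin susceptibility of the interacting medium. Inserting this in Eq.~(\ref{eq:deriv}) and adding (c), we arrive at the low-density theorem
\begin{equation}
\label{eq:main}
\boxed{\ \Delta\tau_f=\frac{1}{2M_Ne_f}\sum_{N,N'}\delta_{fN}\,\Pi_{NN'}\,g_{N'}
+\sum_N\alpha_{fN}\,n_N+R .\ }
\end{equation}
In an unpaired gas $\Pi\sim M_Nn/Q^2$. The first term is then of order $n/Q^2$, and the second is of order $n/m_\pi^2$. By (b) and (d), the remainder in neutron matter is $R=O(n/M_N^2)+O(nQ/m_\pi^3)$. When protons are also present, $R$ includes corrections of relative order $Q/m_\pi$ to the first term.

The chiral condensate changes only at order $n$, with no factor $1/Q^2$~\cite{LDT}. Hence the first term of Eq.~(\ref{eq:main}) also gives the leading change of the susceptibility itself:
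\begin{equation}
\label{eq:chi}
\frac{\chi_f}{\chi_f^{\rm vac}}\simeq1-\frac{\Delta\tau_f}{|\tau_f^{\rm vac}|}.
\end{equation}

Define $C_{fN}=\delta_{fN}g_N/e_f$. In unpaired neutron matter the leading term gives
\begin{equation}
\label{eq:neutron}
\Delta\tau_f=\frac{C_{fn}\Pi_{nn}}{2M_N},\qquad
\frac{\Delta\tau_u}{\Delta\tau_d}=-\frac{\delta_{un}}{2\delta_{dn}} .
\end{equation}
Convexity of the pressure implies $\Pi_{nn}\ge0$. Both the sign of the shift and the flavor ratio are thus independent of $n$, $T$ and $a$.

When interactions are negligible, $h_N$ only shifts the chemical potentials of the two spin states, and $\Pi$ is diagonal with entries $\partial n_N/\partial\mu_N$. This yields a Curie law and a Pauli law:
\begin{align}
\label{eq:curie}
\Delta\tau_f&=\frac{C_{fp}n_p+C_{fn}n_n}{2M_NT}
&&(n\to0\ \text{at fixed }T),\\
\label{eq:pauli}
\Delta\tau_f&=\frac{C_{fn}k_F}{2\pi^2}\propto n^{1/3}
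&&(\text{neutrons},\ k_F|a|\ll1,\ T_c\ll T\ll k_F^2/2M_N).
\end{align}
Here $T_c$ is the pairing temperature. At $T=0$, dilute neutron matter is a spin singlet with a spin gap. The first term of Eq.~(\ref{eq:main}) and its correction (b) then vanish, leaving $\Delta\tau_f=\alpha_{fn}n+O(nk_F/m_\pi^3)$.

We finally calculate the first interaction correction to Eq.~(\ref{eq:curie}) for any proton fraction, at leading order in $Q/m_\pi$. Let $z_N$ be the fugacities, $\beta=1/T$ and $\lambda=\sqrt{2\pi/M_NT}$. Interacting $nn$ and $pp$ pairs are singlets and do not feel $h$. Through order $z^2$, the $h$-dependent part of the virial expansion~\cite{BU} is
\begin{equation}
\label{eq:virial}
\beta P\lambda^3=\sum_N\left[2z_N\cosh\beta h_N-2^{-3/2}z_N^2\cosh2\beta h_N\right]
+2^{3/2}z_pz_n\,\Delta Z .
\end{equation}
Here $\Delta Z$ is the change that the interaction makes in the partition function of the relative $np$ motion. Its Laplace transform is the trace of the difference of the resolvents,
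\begin{equation}
\label{eq:laplace}
\int_0^\infty d\beta\,e^{-\beta\zeta}\Delta Z=\partial_\zeta\ln{\cal D}(\zeta),
\end{equation}
where ${\cal D}$ is the Fredholm determinant at energy $-\zeta$.

Put $k=\sqrt\zeta$ and $h_\pm=h_p\pm h_n$. For total spin $S=0,1$, let $\gamma_S=1/(a_S\sqrt{M_N})$ and $x_S=\gamma_S\sqrt\beta$. A single zero-range channel has ${\cal D}\propto k-\gamma_S$. Inverting Eq.~(\ref{eq:laplace}) term by term in $\gamma_S/k$ gives $\Delta Z=W(x_S)/2$, where
\begin{equation}
W(x)=\sum_{j\ge0}\frac{x^j}{\Gamma(1+j/2)}=e^{x^2}(1+{\rm erf}\,x).
\end{equation}
The two channels with parallel spins therefore contribute $W(x_1)\cosh\beta h_+$.

The channels $p{\uparrow}n{\downarrow}$ and $p{\downarrow}n{\uparrow}$ have thresholds $\mp h_-$. They are coupled because $a_0\ne a_1$. With $\bar\gamma=(\gamma_0+\gamma_1)/2$,
\begin{equation}
{\cal D}\propto\big(\sqrt{\zeta-h_-}-\bar\gamma\big)\big(\sqrt{\zeta+h_-}-\bar\gamma\big)
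-\tfrac14(\gamma_1-\gamma_0)^2 .
\end{equation}
The term of order $h_-^2$ in $\ln{\cal D}$ is
\begin{equation}
-\frac{h_-^2(2k-\bar\gamma)}{4k^3(k-\gamma_1)(k-\gamma_0)}
=-\frac{h_-^2}{8k^3(\gamma_1-\gamma_0)}
\left[\frac{3\gamma_1-\gamma_0}{k-\gamma_1}-\frac{3\gamma_0-\gamma_1}{k-\gamma_0}\right].
\end{equation}
Under the inverse transform, $\partial_\zeta$ becomes $-\beta$ and $k^{-3}(k-\gamma_S)^{-1}$ becomes $\beta V(x_S)$, with $V(x)=[W(x)-1-2x/\sqrt\pi]/x^2$. These channels thus add $\beta^2h_-^2U/2$ to $\Delta Z$, where
\begin{equation}
U=\frac{(3x_1-x_0)V(x_1)-(3x_0-x_1)V(x_0)}{4(x_1-x_0)} .
\end{equation}
Equations~(\ref{eq:deriv}) and (\ref{eq:virial}) now give, through order $z^2$,
\begin{align}
\label{eq:second}
\Delta\tau_f=\frac{1}{2M_NT\lambda^3}\bigg\{&\sum_NC_{fN}\big(2z_N-\sqrt2\,z_N^2\big)
+\frac{2^{3/2}z_pz_n}{e_f}\Big[(\delta_{fp}+\delta_{fn})(g_p+g_n)W(x_1)\nonumber\\
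&+(\delta_{fp}-\delta_{fn})(g_p-g_n)\,U\Big]\bigg\}.
\end{align}

Two limits check this formula. For $a_0=a_1$ the proton and neutron spins are separately conserved, which requires $U=W$. Indeed $U\to V+xV'/2=W$. For $x_1\gg1$ we have $W\to2e^{x_1^2}$, and the $W$ term becomes the Curie law of spin-one deuterons with density $3\cdot2^{3/2}z_pz_ne^{x_1^2}/\lambda^3$.

\section{Numerical results}

The numbers below follow by inserting published inputs into the formulas above. In the $\overline{\rm MS}$ scheme at $2$ GeV, the tensor charges are~\cite{PNDME}
\begin{equation}
\delta_{up}=\delta_{dn}=0.784(30),\quad
\delta_{dp}=\delta_{un}=-0.204(15),\quad
\delta_{sN}=-0.0027(16).
\end{equation}
The vacuum values at $2$ GeV are $\tau_u=-43.73(64)$, $\tau_d=-44.45(74)$ and $\tau_s=-51.0(1.8)$ MeV~\cite{BBGS}. The resulting coefficients are listed in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{c|ccc}
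 & $u$ & $d$ & $s$\\ \hline
$C_{fp}$ & $3.28(13)$ & $1.71(13)$ & $0.02(1)$\\
$C_{fn}$ & $0.59(4)$ & $4.50(17)$ & $-0.02(1)$
\end{tabular}
\caption{The coefficients $C_{fN}=\delta_{fN}g_N/e_f$.}
\label{tab}
\end{table}

All four light-quark coefficients are positive. A sufficiently dilute gas of any composition therefore lowers both $\chi_u$ and $\chi_d$. The leading shift for the strange quark is negligible, and the ratio in Eq.~(\ref{eq:neutron}) is $0.13(1)$. With $n_0=0.16\ {\rm fm}^{-3}$, the Curie law reads
\begin{equation}
\frac{\chi_f}{\chi_f^{\rm vac}}\simeq1-\frac{\Theta_f}{T}\frac n{n_0},\qquad
(\Theta_u,\Theta_d)\approx
\begin{cases}
(29,\,46)\ {\rm MeV}&\text{symmetric matter},\\
(9,\,66)\ {\rm MeV}&\text{neutron matter}.
\end{cases}
\end{equation}
For comparison, the chiral condensate falls by a fraction of about $0.4\,n/n_0$~\cite{LDT}.

For interacting neutrons we can use measured phase shifts. Reference~\cite{HS} gives $n\lambda^3=2z+4b_nz^2$ and $T\lambda^3\Pi_{nn}=2z+4(b_n+b_a)z^2$, with $b_n=0.283$ and $b_a=-0.628$ at $T=4$ MeV. The coefficient $4(b_n+b_a)=-1.38$ is close to the $-\sqrt2$ of Eq.~(\ref{eq:second}). At $z=0.3$ we find
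\begin{equation}
\label{eq:example}
n\approx0.008\,n_0,\qquad\Delta\tau_d\approx4.2\ {\rm MeV},\qquad
\chi_d/\chi_d^{\rm vac}\approx0.91 .
\end{equation}
The chiral condensate has changed by only about $0.3\%$ at this point.

The polarizability $\alpha_{fN}$ is not known, but its $\Delta(1232)$ contribution can be estimated. At large $N_c$, the $N\to\Delta$ matrix element of an isovector spin operator is $\sqrt2$ times the diagonal one~\cite{largeN}. Second-order perturbation theory then gives
\begin{equation}
\alpha_{fN}\approx\frac{(\delta_{fp}-\delta_{fn})(g_p-g_n)}{2M_Ne_f(M_\Delta-M_N)},
\end{equation}
or $\alpha_{uN}n_0\approx16$ MeV and $\alpha_{dN}n_0\approx31$ MeV. This would add about $0.3$ MeV to $\Delta\tau_d$ in Eq.~(\ref{eq:example}). It would add about $0.1$ MeV to the smaller shift $\Delta\tau_u\approx0.5$ MeV.

Saturated nuclear matter, with $k_F\approx263$ MeV, lies outside the range of the derivation. If Eq.~(\ref{eq:pauli}) is nevertheless summed over both species there, it gives $\Delta\tau_u\approx52$ MeV and $\Delta\tau_d\approx83$ MeV, more than the vacuum magnitudes. Repulsive spin interactions should reduce these values. They suggest a change of order one at $n_0$, but do not establish it.

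\section{Summary and conclusion}

In the nonlocal chiral quark model with the dipole form factor, we have proved that $\chi$ is exactly constant on the chirally broken branch up to $\mu=379$ MeV, for every current-quark mass. We have also proved that $\chi\langle iq^\dagger q\rangle$ decreases strictly with that mass up to $250$ MeV. These statements sharpen the numerical findings of Ref.~\cite{NK} and correct those of Ref.~\cite{NRMK}. They do not cover the exact zero-mode form factor, which is not rational.

In QCD, the leading density dependence is given by Eq.~(\ref{eq:main}), which requires no quark model and holds to all orders in the scattering lengths. The field polarizes the nucleon spins, and the tensor charges convert this polarization into a quark tensor density. In a dilute unpaired gas this density opposes the vacuum one. The light-quark susceptibilities then change much faster than the chiral condensate, and they split even for equal quark masses. A controlled result at nuclear saturation density remains open. It will need $\alpha_{fN}$ and the two-body tensor currents, both of which are accessible to lattice QCD at zero chemical potential.

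\end{document}
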